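\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bs}{\mathrm{BS}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathbb{R}_+^{\times}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\act}{\curvearrowright}

\begin{document}

\title[Covolumes and Baumslag-Solitar groups]{Covolumes and the flow invariant for actions of Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kida attached a flow to each free ergodic probability-measure-preserving action of a non-amenable Baumslag-Solitar group, and proved that weakly orbit equivalent actions have isomorphic flows.
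A short proof of this theorem is given.
The isomorphism comes from one Radon-Nikodym derivative, the ratio of the covolumes of two cyclic subgroups on a measure equivalence coupling.
The proof uses neither measured groupoids nor the boundary of a tree.
\end{abstract}

\maketitle


\section{Introduction}\label{sec-int}

A basic problem in orbit equivalence theory is to decide which features of a group action can be recovered from its orbits.
This paper concerns that problem for the Baumslag-Solitar groups
\[\Gamma =\bs(p, q)=\langle\, a, t\mid ta^pt^{-1}=a^q\,\rangle,\qquad
\Lambda =\bs(r, s)=\langle\, b, w\mid wb^rw^{-1}=b^s\,\rangle.\]
We keep this notation throughout, with integers $2\leq |p|\leq |q|$ and $2\leq |r|\leq |s|$.
Every non-amenable Baumslag-Solitar group is isomorphic to one of this form.

Following \cite{kida}, we call a Borel action of a countable group on a standard finite measure space {\it f.f.m.p.}\ if it is essentially free and preserves the measure.

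\begin{defn}\label{defn-woe}
Two ergodic f.f.m.p.\ actions $\Gamma \act (X, \mu)$ and $\Lambda \act (Y, \nu)$ are {\it weakly orbit equivalent (WOE)} if there are non-null Borel sets $A\subset X$, $B\subset Y$ and a measure-class-preserving Borel isomorphism $f\colon A\to B$ satisfying $f(\Gamma x\cap A)=\Lambda f(x)\cap B$ for a.e.\ $x\in A$.
\end{defn}

The {\it modular homomorphisms} $\m \colon \Gamma \to \Rm$ and $\n \colon \Lambda \to \Rm$ are given by
\[\m(a)=1,\quad \m(t)=|q/p|,\qquad \n(b)=1,\quad \n(w)=|s/r|.\]
Given an ergodic f.f.m.p.\ action $\Gamma \act (X, \mu)$, let $Z$ be the space of ergodic components for $\ker \m$.
The discrete subgroup $L=\log \m(\Gamma)\cong \Gamma /\ker \m$ of $\R$ acts on $Z$, and the induced action of $\R$ is the {\it associated flow}.
Explicitly, $L$ acts on $Z\times \R$ by $\sigma(z, \tau)=(\sigma z, \tau -\sigma)$, and $\R$ acts on $(Z\times \R)/L$ by translating $\tau$.
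Two flows are {\it isomorphic} if some measure-class-preserving Borel isomorphism between conull sets intertwines their time-$\tau$ maps a.e., for each $\tau \in \R$.

Our purpose is to give a simple proof of the following theorem of Kida.

\begin{thm}[{\cite[Theorem 1.2]{kida}}]\label{thm-flow}
Any two ergodic f.f.m.p.\ actions $\Gamma \act (X, \mu)$ and $\Lambda \act (Y, \nu)$ which are WOE have isomorphic associated flows.
\end{thm}

As in \cite{kida}, it follows from a statement on measure equivalence couplings, whose definition is recalled in Section \ref{sec-coupling}.

\begin{thm}[{\cite[Theorem 7.3]{kida}}]\label{thm-phi}
Every $(\Gamma, \Lambda)$-coupling $\Sigma$ carries a Borel function $\varphi \colon \Sigma \to \Rm$ such that for any $(\gamma, \lambda)\in \Gamma \times \Lambda$ and a.e.\ $x\in \Sigma$,
\[\varphi((\gamma, \lambda)x)=\m(\gamma)\varphi(x)\n(\lambda)^{-1}.\]
\end{thm}

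Kida's proof first develops index, local index and quasi-normality for measured groupoids \cite[Section 3]{kida}.
It then locates the subgroupoid coming from $\langle a\rangle$, using measures on the boundary of the Bass-Serre tree and amenability of the boundary action \cite[Section 5]{kida}.
Finally it constructs two cocycles, follows each under restriction and under passage to finite index, and identifies their product with $\m$ \cite[Section 6]{kida}.
The modular cocycle is taken up again in \cite{kida-mackey}.
In related work, Houdayer and Raum \cite{hr} reprove and extend a different result of \cite{kida}, on actions for which $\langle a\rangle$ acts aperiodically, and Meesschaert and Vaes \cite{mv} recover $|q/p|$ from the group von Neumann algebra.
The measure equivalence classification of Baumslag-Solitar groups, completed by Gaboriau, Poulin, Tserunyan, Tucker-Drob and Wr\'obel \cite{gpttw}, relies on \cite{kida} to separate its two non-amenable classes.
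We recover this separation in Corollary \ref{cor-me}.

In the present proof, $\varphi$ is written down directly.
A subset $A$ of $\Sigma$ invariant under $a$ and $b$ has two covolumes: the measure $\alpha(A)$ of $A/\langle a\rangle$ and the measure $\beta(A)$ of $A/\langle b\rangle$.
We take
\[\varphi =\frac{d\beta}{d\alpha}.\]
Counting fundamental domains shows that $(\gamma, \lambda)$ scales $\alpha$ by $\m(\gamma)^{-1}$ and $\beta$ by $\n(\lambda)^{-1}$, and this gives the required identity.
The observation replaces the groupoid theory and both cocycles, and to our knowledge it is new.
It remains only to show that $\alpha$ and $\beta$ are $\sigma$-finite, which we do by averaging along finite geodesics in the Bass-Serre tree.

This last step rests on earlier ideas.
It plays the role of \cite[Theorem 5.1]{kida}.
Locating a subgroup in a coupling through its non-amenable centralizer is the method of Sako \cite[Theorem 25]{sako}, which builds on Ozawa's bi-exactness \cite[Chapter 15]{bo} and Popa's intertwining technique \cite{popa}.
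Non-amenability of a relative commutant is used for the same purpose in \cite{mv}.
Averaging along geodesics is familiar from the proof that free groups are exact (see \cite[Chapter 5]{bo}).
None of these results is invoked here, since the case we need has a short direct proof.
Beyond elementary measure theory and functional analysis, we use only the Bass-Serre tree, Britton's lemma, the mean ergodic theorem and von Neumann's point realization theorem.

Section \ref{sec-bs} collects the facts needed on the groups and on trees.
In Section \ref{sec-coupling}, we introduce couplings and the two covolumes.
Their $\sigma$-finiteness is shown in Section \ref{sec-finite}.
Section \ref{sec-flow} contains the proofs of Theorems \ref{thm-phi} and \ref{thm-flow}.


\section{Baumslag-Solitar groups and trees}\label{sec-bs}

We use two standard facts on the HNN extension $\Gamma$ of the infinite cyclic group $\langle a\rangle$.
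First, $\Gamma /\langle a\rangle$ is the vertex set of a $(|p|+|q|)$-regular tree, the {\it Bass-Serre tree}, on which $\Gamma$ acts by automorphisms \cite[Chapter I]{serre}.
The second is {\it Britton's lemma} \cite[Section IV.2]{ls}.
It says that a word $a^{n_0}t^{\pm 1}a^{n_1}\cdots t^{\pm 1}a^{n_k}$ with $k\geq 1$ is non-trivial in $\Gamma$, provided that it has no subword $ta^nt^{-1}$ with $p\mid n$ and no subword $t^{-1}a^nt$ with $q\mid n$.
These facts and the next lemma apply equally to $\Lambda$.

\begin{lem}\label{lem-bs}
The group $\Gamma$ has the following properties:
\begin{enumerate}
\item[(i)] For any $\gamma \in \Gamma$, there are positive integers $k$, $l$ with $\gamma a^k\gamma^{-1}=a^{\pm l}$ and $\m(\gamma)=l/k$.
\item[(ii)] The centralizer of $a^{pq}$ in $\Gamma$ is non-amenable.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) holds for $a$ and $t$.
If $(k, l)$ works for $\gamma$ and $(k', l')$ works for $\gamma'$, then $(l, k)$ works for $\gamma^{-1}$ and $(kk', ll')$ works for $\gamma \gamma'$.
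This proves (i).

The element $a^{pq}$ is a power of each of $a$, $tat^{-1}$ and $t^{-1}at$.
It thus commutes with $x=tat^{-1}a$ and $y=t^{-1}ata$.
Expand a non-empty reduced word in $x^{\pm 1}$, $y^{\pm 1}$ as a word in $a$ and $t$.
Two successive occurrences of $t^{\pm 1}$ have opposite exponents only when they lie in the same factor or in two adjacent equal factors.
In both cases they are separated by exactly $a^{\pm 1}$.
Since $|p|, |q|\geq 2$, Britton's lemma shows that the word is non-trivial.
Hence $x$ and $y$ generate a free group of rank two, and (ii) follows.
\end{proof}

For vertices $u$, $v$ of a tree with path metric $d$, let $[u, v]$ be the set of the $d(u, v)+1$ vertices on the geodesic between them.
Let $\eta(u, v)$ be the uniform probability measure on $[u, v]$, regarded as an $\ell^1$ function on the vertex set.

\begin{lem}\label{lem-geod}
For any vertices $u$, $v$, $u'$, $v'$ of a tree, we have
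\[\Vert \eta(u, v)-\eta(u', v')\Vert_1\leq 2\, \frac{d(u, u')+d(v, v')}{d(u, v)+1}.\]
\end{lem}

\begin{proof}
Put $I=[u, v]$ and $J=[u', v']$.
Moving one endpoint of a geodesic across an edge adds or removes one vertex, so $|I\triangle J|\leq d(u, u')+d(v, v')$.
Both $1_I/|I|$ and $1_J/|J|$ lie within $\ell^1$ distance $|I\triangle J|/|I|$ of $1_J/|I|$.
\end{proof}


\section{Couplings and covolumes}\label{sec-coupling}

\subsection{Couplings}

A {\it $(\Gamma, \Lambda)$-coupling} is a standard Borel space $\Sigma$ with a non-zero $\sigma$-finite measure $m$ and a measure-preserving action of $\Gamma \times \Lambda$, such that each of $\Gamma$ and $\Lambda$ has a fundamental domain of finite measure.
Here a {\it fundamental domain} for a group $H$ is a Borel set $D$ with $\Sigma =\bigsqcup_{h\in H}hD$ up to null sets.
Removing an invariant null set, we assume that the decompositions for $\Gamma$ and $\Lambda$ are exact.
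If a coupling exists, then $\Gamma$ and $\Lambda$ are called {\it measure equivalent}.

Any subgroup $H$ of $\Gamma$ or of $\Lambda$ has a fundamental domain, namely a union of translates of the given one.
Restricting $m$ to it defines a measure $m_H$ on $\Sigma /H$.
This measure is independent of the choice, because any two fundamental domains are piecewise translates of each other.
We identify sets and functions on $\Sigma /H$ with $H$-invariant ones on $\Sigma$.
An $H$-invariant Borel set $A$ is $m_H$-null if and only if it is $m$-null, and it satisfies
\begin{align}
m_{H'}(A)&=[H: H']\, m_H(A) && \text{for any $H'<H$ of finite index},\label{eq-index}\\
m_{gHg^{-1}}(gA)&=m_H(A) && \text{for any $g\in \Gamma \times \Lambda$}.\label{eq-conj}
\end{align}
Indeed, if $D$ is a fundamental domain for $H$, then a union of $[H: H']$ translates of $D$ by elements of $H$ is one for $H'$, and $gD$ is one for $gHg^{-1}$.
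By \eqref{eq-conj}, the action of $\Gamma$ on $\Sigma /H$ preserves $m_H$ whenever $H<\Lambda$.

The next lemma is well known \cite[Section 3]{furman}, and we recall its proof.

\begin{lem}\label{lem-woe}
If ergodic f.f.m.p.\ actions $\Gamma \act (X, \mu)$ and $\Lambda \act (Y, \nu)$ are WOE, then after rescaling $\nu$, they are isomorphic to the actions $\Gamma \act \Sigma /\Lambda$ and $\Lambda \act \Sigma /\Gamma$ for some $(\Gamma, \Lambda)$-coupling $\Sigma$.
\end{lem}

\begin{proof}
Let $f\colon A\to B$ be as in Definition \ref{defn-woe}.
Discarding null sets, we may assume that both actions are free, that $\Gamma A=X$ and $\Lambda B=Y$, and that $f(\Gamma x\cap A)=\Lambda f(x)\cap B$ for every $x\in A$.
The equivalent measures $f_*(\mu|_A)$ and $\nu|_B$ are invariant under the same ergodic equivalence relation, and are hence proportional.
Rescale $\nu$ to make them equal.

Let $\Sigma \subset X\times Y$ be the union of the $(\Gamma \times \Lambda)$-translates of the graph of $f$.
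The fibers of $\Sigma \to X$ are free $\Lambda$-orbits, and those of $\Sigma \to Y$ are free $\Gamma$-orbits.
Integrate the counting measures of the former against $\mu$, or those of the latter against $\nu$.
We obtain the same invariant measure $m$, because $\Sigma$ is a countable union of graphs of measure-preserving partial isomorphisms.
Borel sections of the two projections are the required fundamental domains.
\end{proof}

\subsection{The two covolumes}

Fix a $(\Gamma, \Lambda)$-coupling $(\Sigma, m)$.
For $n\geq 1$, let $\B_n$ be the $\sigma$-algebra of Borel subsets of $\Sigma$ invariant under both $a^n$ and $b^n$.
We have $\B_n\subset \B_{jn}$ for any $j\geq 1$.
Put $\B =\bigcup_n\B_n$.
For $A\in \B$, we define the {\it covolumes}
\[\alpha(A)=\frac{1}{i}\, m_{\langle a^i\rangle}(A),\qquad \beta(A)=\frac{1}{j}\, m_{\langle b^j\rangle}(A),\]
where $i$ and $j$ are any positive integers with $a^iA=A$ and $b^jA=A$.
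By \eqref{eq-index}, these values do not depend on $i$ and $j$.
On each $\B_n$, both $\alpha$ and $\beta$ are measures with the same null sets as $m$.

\begin{lem}\label{lem-scale}
For any $g=(\gamma, \lambda)\in \Gamma \times \Lambda$, there is $j\geq 1$ with $g\B_n\subset \B_{jn}$ for all $n$.
Moreover, for any $A\in \B$, we have
\[\alpha(gA)=\m(\gamma)^{-1}\alpha(A),\qquad \beta(gA)=\n(\lambda)^{-1}\beta(A).\]
\end{lem}

\begin{proof}
Choose $(k, l)$ for $\gamma$ and $(k', l')$ for $\lambda$ as in Lemma \ref{lem-bs} (i).
If $A\in \B_n$, then $gA$ is invariant under $a^{ln}$ and $b^{l'n}$, so we can take $j=ll'$.
By \eqref{eq-conj},
\[\alpha(gA)=\frac{1}{ln}\, m_{\langle a^{ln}\rangle}(gA)=\frac{1}{ln}\, m_{\langle a^{kn}\rangle}(A)=\frac{k}{l}\, \alpha(A).\]
The same computation applies to $\beta$.
\end{proof}


\section{Sets of finite covolume}\label{sec-finite}

\begin{prop}\label{prop-finite}
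For any $(\Gamma, \Lambda)$-coupling $(\Sigma, m)$, the measures $\alpha$ and $\beta$ are $\sigma$-finite on $\B_1$, and hence on every $\B_n$.
\end{prop}

By symmetry, it suffices to treat $\beta$.
We first fix notation.
Put $c=a^{pq}$ and $F=\langle b\rangle$.
Let $V=\Lambda /F$ be the vertex set of the Bass-Serre tree of $\Lambda$, and let $v_0\in V$ be the coset $F$.
Pick a fundamental domain $D$ for $\Lambda$, and normalize $m$ so that $m(D)=1$.
Let $o\colon \Sigma \to V$ be the $\Lambda$-equivariant map equal to $v_0$ on $D$.
For $\gamma \in \Gamma$, we set
\[\ell_{\gamma}(x)=d(o(x), o(\gamma x)).\]
This function is $\Lambda$-invariant, and is thus defined on the probability space $\Sigma /\Lambda \cong D$.

If a Borel function $K\colon \Sigma \times V\to [0, \infty)$ is invariant under the diagonal action of $\Lambda$, then $K(\cdot, v_0)$ is $F$-invariant and
\begin{equation}\label{eq-unfold}
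\int_{\Sigma /F}K(x, v_0)\, dm_F(x)=\int_D\sum_{v\in V}K(x, v)\, dm(x).
\end{equation}
To see this, choose $\lambda_v\in \Lambda$ with $\lambda_vv_0=v$ for each $v\in V$.
The set $\bigsqcup_v\lambda_v^{-1}D$ is then a fundamental domain for $F$, and we have $K(\lambda_v^{-1}x, v_0)=K(x, v)$.

\begin{lem}\label{lem-bounded}
There is an integer $R\geq 1$ such that for every $n\geq 0$,
\[m(\{\, x\in D\mid \ell_{c^n}(x)\leq R\,\})\geq 1/R.\]
\end{lem}

\begin{proof}
Suppose not.
There is then a sequence $\{ c_j\}_j$ of powers of $c$ with $\ell_{c_j}\to \infty$ in measure on $D$.
We will deduce that the centralizer $C$ of $c$ in $\Gamma$ is amenable, contrary to Lemma \ref{lem-bs} (ii).

Define
\[f_j(x)=\eta(o(x), o(c_jx))(v_0).\]
By \eqref{eq-unfold}, $f_j$ is a non-negative function on $\Sigma /F$ with integral $1$.
Let $h\in C$.
Using \eqref{eq-unfold}, the equality $c_jh=hc_j$ and Lemma \ref{lem-geod}, we obtain
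\begin{align*}
\Vert f_j-f_j\circ h\Vert_{L^1(\Sigma /F)}
&=\int_D\Vert \eta(o(x), o(c_jx))-\eta(o(hx), o(hc_jx))\Vert_1\, dm(x)\\
&\leq 2\int_D\min \left\{ 1,\ \frac{\ell_h(x)+\ell_h(c_jx)}{\ell_{c_j}(x)+1}\right\} dm(x).
\end{align*}
Since $c_j$ preserves the measure on $\Sigma /\Lambda$, the function $\ell_h\circ c_j$ has the same distribution on $D$ as $\ell_h$.
The numerator is therefore bounded in probability, while the denominator tends to infinity in measure.
It follows that
\begin{equation}\label{eq-almost}
\lim_{j\to \infty}\Vert f_j-f_j\circ h\Vert_{L^1(\Sigma /F)}=0\quad \text{for any $h\in C$}.
\end{equation}

We now turn the functions $f_j$ into a mean.
Let $\Gamma$ act on itself by left multiplication.
A fundamental domain for $\Gamma$ gives a $\Gamma$-equivariant Borel map $\kappa \colon \Sigma \to \Gamma$.
Fix a free ultrafilter $\omega$ on the positive integers.
For $\psi \in \ell^{\infty}(\Gamma)$, define
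\[P(\psi)=\lim_{k\to \omega}\frac{1}{k}\sum_{i=1}^k\psi \circ \kappa \circ b^i,\]
where the limit is taken in the weak* topology of $L^{\infty}(\Sigma)$.
The function $P(\psi)$ is $b$-invariant, so $P$ is a positive unital linear map into $L^{\infty}(\Sigma /F)$.
It is $\Gamma$-equivariant because $\Gamma$ commutes with $b$.
The formula
\[M(\psi)=\lim_{j\to \omega}\int_{\Sigma /F}P(\psi)f_j\, dm_F\]
thus defines a mean on $\Gamma$, which is $C$-invariant by \eqref{eq-almost}.
Choosing representatives for the right cosets of $C$, we get a $C$-equivariant map $\Gamma \to C$.
It pushes $M$ forward to an invariant mean on $C$, which is the desired contradiction.
\end{proof}

\begin{lem}\label{lem-one}
There exists $A\in \B$ with $0<\beta(A)<\infty$.
\end{lem}

\begin{proof}
Take $R$ as in Lemma \ref{lem-bounded}, and put $B=\{\, x\in \Sigma \mid d(v_0, o(x))\leq R\,\}$.
This set is $F$-invariant and contains $D$.
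By \eqref{eq-unfold}, $m_F(B)$ is the number of vertices in a ball of radius $R$, which is finite.
For $x\in D$, we have $c^nx\in B$ exactly when $\ell_{c^n}(x)\leq R$.
In $L^2(\Sigma /F)$, we therefore have
\[\langle 1_B\circ c^n, 1_B\rangle \geq m(D\cap c^{-n}B)\geq 1/R\quad \text{for any $n\geq 0$}.\]
By the mean ergodic theorem, the Ces\`aro averages of the functions $1_B\circ c^n$ converge in $L^2(\Sigma /F)$ to a $c$-invariant function $\xi \geq 0$.
It is non-zero because $\langle \xi, 1_B\rangle \geq 1/R$.
For a small $\delta >0$, the $F$-invariant set $A=\{ \xi >\delta \}$ satisfies $0<m_F(A)<\infty$.
Replacing $A$ by its conull subset $\bigcap_{n\in \mathbb{Z}}c^nA$, we have $A\in \B_{|pq|}$ and $\beta(A)=m_F(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-finite}]
Let $\mathcal{F}$ be the family of all $A\in \B$ with $\beta(A)<\infty$.
By Lemma \ref{lem-scale}, it is invariant under $\Gamma \times \Lambda$.
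Among countable unions of members of $\mathcal{F}$, choose one, say $U$, which maximizes a fixed probability measure equivalent to $m$.
Adding translates, we may assume that $U$ is $(\Gamma \times \Lambda)$-invariant.
If $\Sigma \setminus U$ were non-null, then it would itself be a coupling, and Lemma \ref{lem-one} applied to it would contradict the maximality of $U$.
Hence $\Sigma \setminus U$ is a null set in $\B_1$.

Finally, any $A\in \mathcal{F}\cap \B_n$ is contained in the set $\bigcup_{0\leq i, j<n}a^ib^jA$, which belongs to $\B_1$ and has $\beta$-measure at most $n^2\beta(A)$.
Thus $\beta$ is $\sigma$-finite on $\B_1$.
\end{proof}


\section{The ratio of covolumes and the associated flows}\label{sec-flow}

\begin{proof}[Proof of Theorem \ref{thm-phi}]
By Proposition \ref{prop-finite}, $\alpha$ and $\beta$ are equivalent $\sigma$-finite measures on $\B_n$.
Let $\varphi_n\colon \Sigma \to \Rm$ be the $\B_n$-measurable Radon-Nikodym derivative $d\beta /d\alpha$, and put $\varphi =\varphi_1$.

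The transformations $a$ and $b$ preserve $\B_n$ because they commute, and they preserve $\alpha$ and $\beta$ by Lemma \ref{lem-scale}.
Uniqueness of the derivative gives $\varphi_n\circ a=\varphi_n=\varphi_n\circ b$ a.e.
Hence $\varphi_n$ agrees a.e.\ with a $\B_1$-measurable function, which must be a version of $\varphi_1$.
We have shown that
\begin{equation}\label{eq-rn}
\beta(A)=\int_A\varphi \, d\alpha \quad \text{for any $A\in \B$}.
\end{equation}
The integral equals $\int_0^{\infty}\alpha(A\cap \{ \varphi >\tau \})\, d\tau$, so it may be computed in any $\B_n$ containing $A$.

Fix $g=(\gamma, \lambda)\in \Gamma \times \Lambda$.
By Lemma \ref{lem-scale}, there is $n$ with $g^{-1}\B_1\subset \B_n$.
Both $\varphi$ and $\varphi \circ g$ are then $\B_n$-measurable.
For any $A\in \B_n$, the same lemma and \eqref{eq-rn} give
\[\n(\lambda)^{-1}\int_A\varphi \, d\alpha =\beta(gA)=\int_{gA}\varphi \, d\alpha =\m(\gamma)^{-1}\int_A\varphi \circ g\, d\alpha.\]
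Since $\alpha$ is $\sigma$-finite on $\B_n$, we conclude that $\varphi \circ g=\m(\gamma)\varphi \,\n(\lambda)^{-1}$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flow}]
Let $\Sigma$ be the coupling in Lemma \ref{lem-woe}, and let $\varphi$ be the function in Theorem \ref{thm-phi}.
We consider two actions of $\Gamma \times \Lambda$ on $\Sigma \times \R$, in which $g=(\gamma, \lambda)$ sends $(x, \tau)$ to
\[(gx,\ \tau -\log \m(\gamma))\quad \text{and}\quad (gx,\ \tau -\log \n(\lambda)),\]
respectively.
Let $N_1$ and $N_2$ be the corresponding algebras of invariant functions in $L^{\infty}(\Sigma \times \R)$.
The group $\R$ acts on both by translating $\tau$.

For the first action, take invariant functions successively under $\Lambda$, under $\ker \m$ and under $\Gamma$.
This yields $L^{\infty}(X\times \R)$, then $L^{\infty}(Z\times \R)$, and then $L^{\infty}((Z\times \R)/L)$, in the notation of Section \ref{sec-int}.
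Thus $N_1$, with its action of $\R$, is the $L^{\infty}$ algebra of the flow associated with $\Gamma \act X$.
Likewise, $N_2$ is that of the flow associated with $\Lambda \act Y$.

By Theorem \ref{thm-phi}, the measure-preserving automorphism
\[(x, \tau)\mapsto (x,\ \tau +\log \varphi(x))\]
of $\Sigma \times \R$ carries the first action to the second.
It also commutes with translations of $\tau$, and so induces an $\R$-equivariant $*$-isomorphism between $N_1$ and $N_2$.
By von Neumann's theorem \cite{vn}, a $*$-isomorphism between the $L^{\infty}$ algebras of standard $\sigma$-finite measure spaces is induced by an essentially unique measure-class-preserving Borel isomorphism between conull sets.
By this uniqueness, the resulting map intertwines the time-$\tau$ maps of the two flows a.e., for each $\tau \in \R$.
\end{proof}

The following special case of \cite[Theorem 1.5]{kida} is now immediate.

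\begin{cor}\label{cor-me}
If $|p|<|q|$ and $|r|=|s|$, then $\Gamma$ and $\Lambda$ are not measure equivalent.
\end{cor}

\begin{proof}
Suppose that a coupling $\Sigma$ exists.
Since $\n$ is trivial, $\log \varphi$ descends to $\Sigma /\Lambda$.
It pushes $m_{\Lambda}$ forward to a non-zero finite measure on $\R$ invariant under translation by $\log |q/p|\neq 0$.
No such measure exists.
\end{proof}

\begin{rem}
Let $\Lambda =\Gamma$, and let $\Sigma =\Gamma$ with the counting measure and the action $(\gamma, \lambda)x=\gamma x\lambda^{-1}$.
Put $E=\langle a\rangle$.
The atoms of $\B_1$ are the double cosets $ExE$, and
\[\varphi(x)=\frac{|ExE/E|}{|E\backslash ExE|}=\frac{[E: E\cap xEx^{-1}]}{[E: E\cap x^{-1}Ex]}=\m(x).\]
The formula $\varphi =d\beta /d\alpha$ thus extends the classical description of the modular homomorphism by double cosets to an arbitrary coupling.
\end{rem}


\end{document}
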